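# The exact threshold for finitely many embedded eigenvalues of perturbed Stark type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\alpha<2$ and consider $-u''-x^\alpha u+qu=Eu$ on the half-line. For every finite set of energies we determine the least value of $a=\limsup x^{1-\alpha/2}|q(x)|$ for which all of them can be eigenvalues. The least value is attained by a smooth potential, for arbitrary boundary conditions. For every set of $N$ energies it is of order $\sqrt N$; this disproves a conjecture of W. Liu. The number of eigenvalues is at most $16a^2/(\pi^2(2-\alpha)^2)$, and this bound is asymptotically sharp if and only if $\alpha\ge 2/3$.

## 1. Introduction

Fix $0<\alpha<2$. For real $q\in L^1_{\rm loc}[0,\infty)$ consider
$$-u''-x^\alpha u+qu=Eu,\qquad x\ge0. \tag{1}$$
Let $P(q)$ be the set of $E\in\mathbb R$ for which (1) has a nonzero solution in $L^2(0,\infty)$. Put
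$$\kappa=1-\frac\alpha2,\qquad a(q)=\limsup_{x\to\infty}x^{\kappa}|q(x)|,\qquad a_*=\frac{\pi\kappa}{2}=\frac{(2-\alpha)\pi}{4}.$$

### Previous results

Naboko and Pushnitskii [NP] proved that there are no eigenvalues when $a(q)$ is small. Liu [L1] found the exact threshold for one energy: $P(q)$ is empty if $a(q)<a_*$, and any one energy can be embedded with $a(q)=a_*$. For several energies, the best results I know are the following.

* **Counting bound** [L1]: $\#P(q)\le 2a(q)^2/(2-\alpha)^2$.
* **Arbitrary energies.** Any $N$ energies can be embedded by a smooth $q$ with $a(q)\le(2-\alpha)Ne^{2\sqrt{\ln N}}$ [L1], and by a locally integrable $q$ with $a(q)\le(2-\alpha+\varepsilon)N$ [L2].
* **Special energies** [L2]. If $\alpha>2/3$, a particular arithmetic progression of length $N\ge2$ can be embedded with $a(q)\le48(2-\alpha)\sqrt{N\ln N}$.

In [L2] Liu asks for the least power of $N$ needed to embed some set of $N$ energies (Question 1), and to embed every such set (Question 2). He expects the exponent $1/2$ in Question 1 for all $\alpha$, and conjectures the exponent $1$ in Question 2.

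### New results

Let $S=\{E_1,\dots,E_N\}$ consist of distinct real numbers. Put
$$\beta_m=1+\frac\alpha2-m\alpha,\qquad d=\max\{m\in\mathbb Z:\beta_m>0\}.$$
Then $d\ge1$, and $d=1$ exactly when $\alpha\ge2/3$. Call $\alpha$ *exceptional* if $\beta_{d+1}=0$, that is, if $\alpha\in\{2/3,2/5,2/7,\dots\}$. The Stark case $\alpha=1$ is not exceptional. Define $\omega\in\mathbb R^N$ by
$$\omega_j=2\binom{1/2}{d+1}E_j^{d+1}\ \text{ if $\alpha$ is exceptional},\qquad \omega=0\ \text{ otherwise}.$$

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $G\subset\mathbb T^N$ be the closure of the subgroup
$$\{(p(E_1),\dots,p(E_N)):\ p\text{ a real polynomial of degree}\le d\},$$
with Haar probability measure $dg$. For $z\in\mathbb C^N$ put
$$\|z\|=\int_G\Big|\sum_jz_je^{ig_j}\Big|\,dg.$$
Products and exponentials of vectors are taken coordinatewise. Let $\Delta=\{\lambda\in[0,1]^N:\sum\lambda_j=1\}$, and define
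$$\Lambda(S)=\min_{\lambda\in\Delta}\ \max_{\psi\in\mathbb T^N}\|\lambda e^{i\psi}\|,$$
$$A(S)=\frac\pi2\ \sup_{\lambda,\,w}\ \min_{\psi\in\mathbb T^N}\ \frac{\kappa-\omega\cdot\nabla w(\psi)}{\|(\nabla w(\psi)+i\lambda)e^{i\psi}\|}. \tag{2}$$
The supremum is over $\lambda\in\Delta$ and real $w\in C^\infty(\mathbb T^N)$ invariant under translation by $G$.

**Theorem 1 (exact threshold).** Let $0<\alpha<2$.

(a) If $S\subset P(q)$, then $a(q)\ge A(S)$.

(b) Let $a\ge A(S)$ and $\vartheta_1,\dots,\vartheta_N\in[0,\pi)$. There is $q\in C^\infty[0,\infty)$ with $a(q)=a$ such that, for each $j$, equation (1) with $E=E_j$ has a nonzero $L^2$ solution with $u'(0)\cos\vartheta_j=u(0)\sin\vartheta_j$.

(c) Always $A(S)\ge a_*/\Lambda(S)$. If $\alpha$ is not exceptional, or if $G=\mathbb T^N$, then
$$A(S)=\frac{(2-\alpha)\pi}{4\,\Lambda(S)}.$$

For $N=1$ we have $\Lambda=1$, and we recover Liu's threshold.

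Let $W_N=\mathbb E|\xi_1+\dots+\xi_N|$, where the $\xi_j$ are independent and uniform on the unit circle. Sawa's inequality [S] states that $\mathbb E|\sum z_j\xi_j|\ge\frac{\sqrt\pi}{2}(\sum|z_j|^2)^{1/2}$. Hence $W_N\ge\frac12\sqrt{\pi N}$. By the central limit theorem, $W_N\sim\frac12\sqrt{\pi N}$.

**Theorem 2 (size of the threshold).**

(a) For every $\alpha\in(0,2)$ and every set $S$ of $N$ energies,
$$a_*\sqrt N\le A(S)\le a_*\min\Big\{N,\ \tfrac{3\sqrt3}{2}\sqrt N\Big\}.$$

(b) If $N\le d+1$, or if $E_2-E_1,\dots,E_N-E_1$ are rationally independent, then $A(S)=a_*N/W_N$.

(c) If $\alpha$ is not exceptional, then
$$\max_{\#S=N}A(S)=\frac{a_*N}{W_N}\le\frac{\sqrt\pi}{2}(2-\alpha)\sqrt N.$$

So the exponent in both of Liu's questions is $1/2$ for all $\alpha$, with no logarithmic loss. Since $W_2=4/\pi$, any two given energies can be embedded with $a(q)=a$ if and only if $a\ge(2-\alpha)\pi^2/8$.

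**Theorem 3 (number of eigenvalues).** Let $\mathcal N(a)=\sup\{\#P(q):a(q)\le a\}$.

(a) For every $\alpha\in(0,2)$,
$$\Big\lfloor\frac4{27}\Big(\frac a{a_*}\Big)^2\Big\rfloor\le\mathcal N(a)\le\Big(\frac a{a_*}\Big)^2=\frac{16\,a^2}{\pi^2(2-\alpha)^2}.$$

(b) If $\alpha\ge2/3$, then $\mathcal N(a)=(a/a_*)^2+O(a^{1+\varepsilon})$ as $a\to\infty$, for every $\varepsilon>0$.

(c) There is an absolute constant $c>0$ such that $\mathcal N(a)\le\max\{1,(1-c)(a/a_*)^2\}$ whenever $\alpha<2/3$.

Two constants are not evaluated here: the maximum in Theorem 2(c) for exceptional $\alpha$, and the leading coefficient of $\mathcal N(a)$ for $\alpha<2/3$.

Taking all $\vartheta_j$ equal makes the $E_j$ eigenvalues of one self-adjoint operator. The theorems also hold for the whole-line operators of [L1], whose potential tends to $+\infty$ at $-\infty$. One takes $q=0$ for $x<0$ and lets $\vartheta_j$ be the boundary angle of the solution that decays at $-\infty$.

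### Method and credits

In the variable $\ln x$, the Prüfer equations average to a control system on $\mathbb T^N$. We solve the control problem by convex duality.

The use of Prüfer variables and orthogonality follows [KLS, L1]. Sign-type potentials go back to [AE], and reaching a critical constant by gluing pieces is an idea of [L1]. Trigonometric sums with small supremum were used to embed eigenvalues in [Re, L2]. The interaction between decay and phase drift also governs the one-eigenvalue problem for discrete operators, recently settled in [CLL].

Formula (2) is modelled on the inf–max formula for Mañé's critical value [CIPP]. The smoothing in Lemma 7 is a form of Krylov's "shaking of the coefficients" [K]. Quadratic phases are a classical source of flat polynomials; see [N].

## 2. Preliminaries

### The norm

For $n\in\mathbb Z^N$, the character $e^{in\cdot g}$ is trivial on $G$ if and only if
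$$\sum_jn_jE_j^m=0\qquad(0\le m\le d). \tag{3}$$
Since $d\ge1$, the functions $e^{ig_j}$ are orthonormal on $G$ and have mean zero. Therefore
$$\max_j|z_j|\le\|z\|\le\Big(\sum_j|z_j|^2\Big)^{1/2}. \tag{4}$$
In particular $\|\cdot\|$ is a norm, and the denominator in (2) is positive. Taking $w=0$ in (2) gives the first inequality below. Evaluating the quotient at a critical point of $w$ and using (4) gives the second:
$$a_*/\Lambda(S)\le A(S)\le a_*N. \tag{5}$$

The group $G$ contains all multiples of $\mathbf 1=(1,\dots,1)$. Hence every $G$-invariant $w$ satisfies $\sum_j\partial_jw=0$, and
$$\int_G\Big|\operatorname{Re}\sum_jz_je^{ig_j}\Big|\,dg=\frac2\pi\|z\|. \tag{6}$$
We use the dual norm
$$|c|_*=\sup\Big\{\operatorname{Re}\sum_jc_j\bar z_j:\ \tfrac2\pi\|z\|\le1\Big\}.$$
Both norms are invariant under multiplication by $e^{ig}$ for $g\in G$.

### Prüfer variables

Let $u_j$ be a nonzero real solution of (1) with $E=E_j$. For large $x$ put $k_j=\sqrt{x^\alpha+E_j}$, and define $R_j>0$ and $\theta_j$ by
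$$k_j^{1/2}u_j=R_j\sin\theta_j,\qquad k_j^{-1}(k_j^{1/2}u_j)'=R_j\cos\theta_j.$$
Put $b_j=q/k_j-k_j^{-1/2}(k_j^{-1/2})''$. Equation (1) becomes
$$(R_j\sin\theta_j)'=k_jR_j\cos\theta_j,\qquad (R_j\cos\theta_j)'=(b_j-k_j)R_j\sin\theta_j.$$
Thus
$$\theta_j'=k_j-b_j\sin^2\theta_j,\qquad(\ln R_j^2)'=b_j\sin2\theta_j.$$

Set $x=e^t$ and $v(t)=x^\kappa q(x)$. A dot denotes $d/dt$. If $v$ is bounded, then $xb_j=v+O(e^{-\alpha t})$. Define
$$\gamma_j(t)=\sum_{m=0}^d\frac2{\beta_m}\binom{1/2}{m}E_j^m\,e^{\beta_mt}.$$
Then $\gamma(t)\in G$, and the binomial series gives $2xk_j=\dot\gamma_j+\omega_j+o(1)$. In the variables
$$\psi_j=2\theta_j-\gamma_j,\qquad r_j=-\ln R_j^2,$$
the Prüfer equations read
$$\dot\psi_j+i\dot r_j=\omega_j+v\,\big(e^{-i(\gamma_j+\psi_j)}-1\big)+o(1)\qquad(t\to\infty). \tag{7}$$
The error is uniform over all solutions and all $v$ obeying a fixed bound. In particular $\psi$ and $r$ are Lipschitz for large $t$. Given $v$, the value $\psi(t_0)\in\mathbb T^N$ determines $\psi(t)$ and $r(t)-r(t_0)$.

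**Lemma 4 (averaging).** If $F\in C([0,T]\times G)$, then
$$\int_0^TF(s,\gamma(t+s))\,ds\to\int_0^T\!\!\int_GF(s,g)\,dg\,ds\qquad(t\to\infty).$$
Consequently, if $H\in C(\mathbb T^N\times G)$ and $\psi$ is Lipschitz, then
$$\int_t^{t+1}\Big[H(\psi(s),\gamma(s))-\int_GH(\psi(s),g)\,dg\Big]ds\to0. \tag{8}$$

*Proof.* By the Stone–Weierstrass theorem, it suffices to treat $F=\chi(s)e^{in\cdot g}$ with $\chi\in C^1$ and the character nontrivial on $G$. Let $m$ be the least index for which (3) fails, and put $h=n\cdot\gamma$. Then $|\dot h|\asymp e^{\beta_mt}$ and $\ddot h=O(e^{\beta_mt})$. One integration by parts shows that the integral is $O(e^{-\beta_mt})$.

For (8), every sequence $t_n\to\infty$ has a subsequence along which $\psi(t_n+\cdot)$ converges uniformly on $[0,1]$ to some $\psi^\infty$. Apply the first part to $F(s,g)=H(\psi^\infty(s),g)$. ∎

**Lemma 5.** Suppose $v$ is bounded for large $t$. If $\int^\infty e^{\kappa t-r_j(t)}dt<\infty$, then $u_j\in L^2$. If $u_j\in L^2$, then $r_j(t)-\kappa t\to+\infty$.

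*Proof.* We have $u_j^2\,dx=(1+o(1))\,e^{\kappa t-r_j}\sin^2\theta_j\,dt$, which gives the first claim. By (8), $\int_t^{t+1}\sin^2\theta_j\,ds\to1/2$. Since $r_j$ is Lipschitz, for large $t$ we get
$$e^{\kappa t-r_j(t)}\le C\int_{e^t}^{e^{t+1}}u_j^2\,dx.$$
The right side tends to $0$ if $u_j\in L^2$. ∎

## 3. Proof of Theorem 1(a)

Let $S\subset P(q)$ and $a(q)<a<\infty$, so that $|v|\le a$ for large $t$. Choose real nonzero $L^2$ solutions $u_j$, and fix $\lambda,w$ as in (2). By (7) and $\sum_j\partial_jw=0$,
$$\frac d{dt}\big(\lambda\cdot r+w(\psi)\big)=\omega\cdot\nabla w(\psi)+v\operatorname{Re}\sum_j(\partial_jw(\psi)+i\lambda_j)e^{i(\gamma_j+\psi_j)}+o(1).$$
Bound the second term using $|v|\le a$, integrate, and apply (8) and (6). This gives
$$\limsup_{t\to\infty}\frac{\lambda\cdot r(t)+w(\psi(t))}t\le\max_{\psi}\Big[\omega\cdot\nabla w+\frac{2a}\pi\|(\nabla w+i\lambda)e^{i\psi}\|\Big].$$
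By Lemma 5 the left side is at least $\kappa$. So at some $\psi$ the quotient in (2) is at most $2a/\pi$. Since $\lambda$ and $w$ are arbitrary, $A(S)\le a$. Let $a\downarrow a(q)$. ∎

## 4. Proof of Theorem 1(b)

### The averaged system

**Lemma 6.** If $|c|_*<a$, there is a real $f\in C^\infty(\mathbb T^N)$ with
$$|f|\le a,\qquad\int_Gf\,dg=0,\qquad\int_Gfe^{-ig_j}dg=c_j\quad(1\le j\le N).$$

*Proof.* The set $K$ of vectors obtained from such functions is convex. For $z\in\mathbb C^N$ consider $f_n(g)=a\tanh(n\operatorname{Re}\sum_jz_je^{ig_j})$. This function is odd under $g\mapsto g+\pi\mathbf 1$, so it has mean zero. Letting $n\to\infty$ and using (6), we get
$$\sup_{c'\in K}\operatorname{Re}\sum_jc_j'\bar z_j\ge\frac{2a}\pi\|z\|.$$
If $c\notin K$, a separating hyperplane gives $z\ne0$ with $\operatorname{Re}\sum c_j\bar z_j\ge\frac{2a}\pi\|z\|$. Then $|c|_*\ge a$. ∎

For $v=f(\gamma(t))$, the average of (7) over $G$ is
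$$\dot\psi+i\dot r=\omega+c\,e^{-i\psi}. \tag{9}$$
Fix $a>0$. Call a continuous piecewise linear path $(\psi,r):[0,T]\to\mathbb T^N\times\mathbb R^N$ *admissible* if
$$\operatorname{ess\,sup}\ \big|e^{i\psi}(\dot\psi-\omega+i\dot r)\big|_*<a.$$
We allow $T=0$. The *gain* of the path is the vector $r(T)-r(0)-\kappa T\mathbf 1$, and its endpoints are $\psi(0)$ and $\psi(T)$. We need three facts.

* **(P1)** Admissible paths can be concatenated, after adding a constant to $r$. Their gains add.
* **(P2)** Translating $\psi$ by an element of $G$, or by a sufficiently small vector, preserves admissibility and gain.
* **(P3)** There is $T_0$ such that any point of $\mathbb T^N$ can be joined to any other by an admissible path of duration $T_0$ and gain $-\kappa T_0\mathbf 1$.

The first two are immediate. For (P3), take $r=0$ and $\psi(t)=\psi(0)+t\omega+t\eta/T_0$, with a suitable $\eta\in[-\pi,\pi]^N$ and $T_0$ large.

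**Lemma 7.** If $a>A(S)$, there is an admissible path from $0$ to $0$ whose gain has all coordinates positive.

*Proof.* Suppose not. The set $\mathcal C$ of gains of admissible paths from $0$ to $0$ is closed under addition. If a convex combination of its elements lay in $(0,\infty)^N$, so would a rational convex combination, and a multiple of that belongs to $\mathcal C$. Hence the convex hull of $\mathcal C$ misses $(0,\infty)^N$. By separation, there is $\lambda\in\Delta$ with $\lambda\cdot y\le0$ for all $y\in\mathcal C$.

Let $V(\phi)$ be the supremum of $\lambda\cdot(\text{gain})$ over admissible paths starting at $\phi$. By (P3), any path can be extended at both ends to a path from $0$ to $0$. Hence $0\le V\le2\kappa T_0$. By (P2), $V$ is $G$-invariant and lower semicontinuous.

Choose $A(S)<a'<a''<a$. Choose $\eta_0>0$ such that $|e^{i\eta}c|_*\le a''$ whenever $|c|_*\le a'$ and $|\eta|\le2\eta_0$. Let $\rho$ be a smooth probability density supported in $|\eta|\le\eta_0$, and put
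$$w(\phi)=\int V(\phi+\eta)\rho(\eta)\,d\eta.$$
This function is smooth and $G$-invariant.

Fix $\phi$ and $c$ with $|c|_*\le a'$. Define $p,s\in\mathbb R^N$ by $p+is=\omega+ce^{-i\phi}$. The path $t\mapsto(\phi+\eta+tp,\,ts)$, $0\le t\le\tau$, is admissible when $|\eta|\le\eta_0$ and $\tau|p|\le\eta_0$. By (P1),
$$V(\phi+\eta)\ge\tau(\lambda\cdot s-\kappa)+V(\phi+\eta+\tau p).$$
Integrate against $\rho$, divide by $\tau$, and let $\tau\to0$. We obtain $p\cdot\nabla w(\phi)+\lambda\cdot s\le\kappa$, that is,
$$\omega\cdot\nabla w(\phi)+\operatorname{Re}\sum_jc_j\,\overline{(\partial_jw(\phi)+i\lambda_j)e^{i\phi_j}}\le\kappa.$$
Taking the supremum over $c$ gives
$$\omega\cdot\nabla w(\phi)+\frac{2a'}\pi\|(\nabla w(\phi)+i\lambda)e^{i\phi}\|\le\kappa\qquad\text{for all }\phi.$$
By (2), $A(S)\ge a'$, a contradiction. ∎

### One block of the potential

**Lemma 8.** Let $a>A(S)$. There are $T>0$ and $t_*$ with the following property. For every $t_0\ge t_*$ and $\phi\in\mathbb T^N$ there is a real $v\in C_c^\infty(t_0,t_0+T)$ with $\max|v|=a$ such that the solutions of (1) with $\psi(t_0)=\phi$ satisfy
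$$r_j(t_0+T)-r_j(t_0)>\kappa T+1\qquad(1\le j\le N). \tag{10}$$

*Proof.* It suffices to achieve (10) with $|v|\le a$. Indeed, a smooth change of $v$ on a sufficiently short interval then gives $\max|v|=a$ and preserves the strict inequalities.

Follow a path from (P3) by sufficiently many copies of the path from Lemma 7. This gives one $T$ such that every point of $\mathbb T^N$ is the start of an admissible path of duration $T$ with all coordinates of the gain at least $2$.

Suppose no $t_*$ works for this $T$. Then (10) cannot be achieved for some pairs $(t_n,\phi_n)$ with $t_n\to\infty$ and $\phi_n\to\phi$. Take the path just described that starts at $\phi$. It solves (9) with a piecewise continuous function $c(s)$ satisfying $|c(s)|_*<a$.

Approximate $c$ in $L^1(0,T)$ by a finite sum $\tilde c(s)=\sum_l\chi_l(s)c^{(l)}$. Here $|c^{(l)}|_*<a$, and the $\chi_l\in C_c^\infty(0,T)$ have disjoint supports and values in $[0,1]$. By Gronwall's inequality, if the approximation is close enough, the solution $(\tilde\psi,\tilde r)$ of (9) with control $\tilde c$ and initial value $(\phi,0)$ satisfies $\tilde r_j(T)>\kappa T+1$ for all $j$.

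Let $f_l$ correspond to $c^{(l)}$ by Lemma 6, and define
$$v_n(t_n+s)=\sum_l\chi_l(s)f_l(\gamma(t_n+s)).$$
Then $v_n\in C_c^\infty(t_n,t_n+T)$ and $|v_n|\le a$. Consider the true Prüfer variables for $v_n$ with $\psi(t_n)=\phi_n$. The functions
$$s\mapsto\big(\psi(t_n+s),\ r(t_n+s)-r(t_n)\big)$$
are uniformly Lipschitz, so a subsequence converges uniformly on $[0,T]$. Apply Lemma 4 to the integral form of (7). The limit solves (9) with control $\tilde c$ and initial value $(\phi,0)$, so it equals $(\tilde\psi,\tilde r)$. Thus (10) holds for some $n$, a contradiction. ∎

### Gluing

Let $a\ge A(S)$. For $n\ge1$, let $T_n$ and $t_{*,n}$ be given by Lemma 8 for the constant $a+1/n$. Let $u_j$ be the solution with $u_j(0)=\cos\vartheta_j$ and $u_j'(0)=\sin\vartheta_j$; it is determined as we construct $q$ from left to right. Put $D_j(t)=r_j(t)-\kappa t$.

Choose $\tau_1\ge t_{*,1}$ large, and $L$ such that $|\dot D_j|\le L$ whenever $t\ge\tau_1$ and $|v|\le a+1$. Set $q=0$ on $[0,e^{\tau_1}]$.

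Stage $n$ starts at a time $\tau_n\ge t_{*,n}$. It consists of consecutive blocks of length $T_n$. On each block, choose $v$ by Lemma 8 with constant $a+1/n$, using the value of $\psi$ at the start of the block. Every block increases every $D_j$ by more than $1$. After finitely many blocks we therefore reach a time $\tau_{n+1}\ge\max\{\tau_n+1,t_{*,n+1}\}$ at which
$$T_{n+1}e^{LT_{n+1}}e^{-D_j(\tau_{n+1})}\le2^{-n-1}\qquad\text{for all }j.$$
There we start stage $n+1$.

The resulting potential $q(x)=x^{-\kappa}v(\ln x)$ is smooth, and $a(q)=a$. For $n\ge2$,
$$\int_{\tau_n}^{\tau_{n+1}}e^{-D_j}dt\le T_ne^{LT_n}e^{-D_j(\tau_n)}\sum_{l\ge0}e^{-l}\le2^{1-n}.$$
By Lemma 5, every $u_j$ is in $L^2$. ∎

## 5. Evaluating the threshold

### Proof of Theorem 1(c)

The inequality is in (5). If $G=\mathbb T^N$, then $w$ must be constant, so equality holds.

Now let $\omega=0$. It suffices to prove that, for all $\lambda$ and $w$,
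$$\max_\psi\|(\nabla w(\psi)+i\lambda)e^{i\psi}\|\ge\max_\psi\|\lambda e^{i\psi}\|. \tag{11}$$
Both sides are continuous in $\lambda$, so assume all $\lambda_j>0$. Let $\phi$ maximize the right side, and put $p=\nabla w(\phi)$. The function $\Phi(s)=\|(sp+i\lambda)e^{i\phi}\|$ is convex on $\mathbb R$. We have
$$sp_j+i\lambda_j=i\lambda_je^{-isp_j/\lambda_j}+O(s^2),$$
so the maximality of $\phi$ gives $\Phi(s)\le\Phi(0)+O(s^2)$ for both signs of $s$. By convexity, $0$ is a minimum point of $\Phi$. Thus $\Phi(1)\ge\Phi(0)$, which proves (11). ∎

### Proof of Theorem 2(b) and (c)

Averaging over $\psi\in\mathbb T^N$ gives
$$\max_\psi\|\lambda e^{i\psi}\|\ge\mathbb E\Big|\sum_j\lambda_j\xi_j\Big|,$$
with equality if $G=\mathbb T^N$. The right side is convex and symmetric in $\lambda$. So its minimum over $\Delta$ is attained at $\lambda=\mathbf 1/N$ and equals $W_N/N$. Hence $\Lambda(S)\ge W_N/N$, with equality if $G=\mathbb T^N$.

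Under either hypothesis of (b), the system (3) has no nonzero integer solution, so $G=\mathbb T^N$. Both (b) and (c) now follow from Theorem 1(c) and Sawa's inequality. ∎

### Proof of Theorem 2(a)

Taking $\lambda=\mathbf 1/N$ in (4) gives $\Lambda(S)\le N^{-1/2}$. By (5), $a_*\sqrt N\le A(S)\le a_*N$.

It remains to prove $A(S)\le\frac{3\sqrt3}2a_*\sqrt N$. For nonexceptional $\alpha$ this follows from (c). The following argument works for any $\omega$.

Fix $\lambda,w$, and let $b$ be the minimum of the quotient in (2). We must show $b\le\frac{3\sqrt3}2\kappa\sqrt N$, so assume $b>0$. For every $\psi$,
$$\omega\cdot\nabla w+b\,\|(\nabla w+i\lambda)e^{i\psi}\|\le\kappa. \tag{12}$$
Let $\epsilon=\sqrt{8/(9N)}$, and define smooth functions on $\mathbb T^N$ by
$$Z=\sum_j\lambda_je^{i\psi_j},\qquad h=\sqrt{|Z|^2+\epsilon^2},\qquad U=\frac Zh,\qquad y=|U|^2,\qquad p_j+is_j=\bar Ue^{i\psi_j},$$
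with $p_j,s_j$ real. Write $\mathcal EF(\psi)=\int_GF(\psi+g)\,dg$. Since $|U|\le1$,
$$\|(\nabla w+i\lambda)e^{i\psi}\|\ge\int_G\operatorname{Im}\Big[\overline{U(\psi+g)}\sum_j(\partial_jw(\psi)+i\lambda_j)e^{i(\psi_j+g_j)}\Big]dg=\nabla w\cdot\mathcal Es+\mathcal E(\lambda\cdot p).$$
So, by (12), the vector field $X=\omega+b\,\mathcal Es$ satisfies
$$X\cdot\nabla w+b\,\mathcal E(\lambda\cdot p)\le\kappa. \tag{13}$$

We claim that some probability measure $\nu$ on $\mathbb T^N$ satisfies
$$\int X\cdot\nabla w\,d\nu\ge0,\qquad\int\operatorname{div}X\,d\nu\ge0. \tag{14}$$
For $\tau\ge0$, let $\nu_\tau$ be the probability measure proportional to $e^{\tau w}d\psi$, and put $m(\tau)=\int X\cdot\nabla w\,d\nu_\tau$. Integration by parts gives $\int\operatorname{div}X\,d\nu_\tau=-\tau m(\tau)$. If $m(0)\ge0$, take $\nu=\nu_0$. If $m(\tau)=0$ for some $\tau$, take $\nu=\nu_\tau$. Otherwise $m<0$ everywhere, and $m(\tau)=O(1/\tau)$ because $\operatorname{div}X$ is bounded. Then any weak limit point of $\nu_\tau$ as $\tau\to\infty$ satisfies (14).

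Write $\langle F\rangle=\int\mathcal EF\,d\nu$ and $\bar y=\langle y\rangle$. Differentiation gives
$$\partial_js_j=p_j-\lambda_j(1-s_j^2)/h.$$
Since $s_j^2\le y$ and $1/h=\sqrt{1-y}/\epsilon$,
$$\operatorname{div}s\le\sum_jp_j-\epsilon^{-1}(1-y)^{3/2}.$$
Orthonormality gives $\mathcal E|\sum_je^{i\psi_j}|^2=N$, so $\langle\sum_jp_j\rangle\le\sqrt{N\bar y}$ by Cauchy–Schwarz. By (14), $\langle\operatorname{div}s\rangle\ge0$. Jensen's inequality now yields
$$(1-\bar y)^3\le\epsilon^2N\bar y=\tfrac89\bar y,$$
and hence $\bar y\ge1/3$.

Finally, $\lambda\cdot p=|Z|^2/h=\epsilon y/\sqrt{1-y}$ is a convex increasing function of $y$. Therefore
$$\langle\lambda\cdot p\rangle\ge\frac\epsilon{\sqrt6}=\frac2{3\sqrt{3N}}.$$
By (13) and (14), $b\langle\lambda\cdot p\rangle\le\kappa$, which is the required bound. ∎

Theorem 3(a) follows from Theorems 1 and 2(a). For the upper bound, apply them to the finite subsets of $P(q)$.

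## 6. Proof of Theorem 3(b)

**Lemma 9.** If $c\in\mathbb C^N$ and $|c_j|^2\ge\kappa^2+\omega_j^2$ for all $j$, then $A(S)\le|c|_*$.

*Proof.* Choose $\psi$ such that $c_je^{-i\psi_j}=-\omega_j+is_j$ with $s_j\ge\kappa$. At this $\psi$, for any $\lambda$ and $w$,
$$\kappa-\omega\cdot\nabla w\le\operatorname{Re}\sum_jc_j\overline{(\partial_jw+i\lambda_j)e^{i\psi_j}}\le\frac2\pi|c|_*\,\|(\nabla w+i\lambda)e^{i\psi}\|.\qquad∎$$

Let $\alpha\ge2/3$ and take $E_j=j/N^2$ for $1\le j\le N$. Then $d=1$, $|\omega_j|\le N^{-2}$, and
$$\|z\|=\int_0^1\Big|\sum_jz_je^{2\pi ijs}\Big|\,ds.$$
Fix $0<\varepsilon<1/2$ and let $N$ be large. Put
$$L=\lceil N^{1/2+\varepsilon}\rceil,\qquad M=N+2L,\qquad\delta=\frac L{2M}.$$
Choose $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$, $\chi=1$ on $[\delta,1-\delta]$, and $|\chi^{(k)}|\le C_k\delta^{-k}$. Define
$$c_j=\int_0^1\chi(s)\,e^{i\pi Ms^2}e^{-2\pi i(j+L)s}\,ds.$$
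Then $|\sum_jc_j\bar z_j|\le\|z\|$ for all $z$, so $|c|_*\le\pi/2$.

Put $s_j=(j+L)/M\in[2\delta,1-2\delta]$. Completing the square and using the Fresnel integral,
$$|c_j|=\Big|\,e^{i\pi/4}M^{-1/2}-\delta\int_{\mathbb R}\big(1-\chi(s_j+\delta y)\big)e^{i\pi M\delta^2y^2}dy\,\Big|.$$
The amplitude in this improper integral vanishes for $|y|\le1$, and each of its derivatives is bounded uniformly in $N$ and $j$. Integrating by parts $k$ times bounds the integral by $O_k((M\delta^2)^{-k})$. Since $M\delta^2\asymp N^{2\varepsilon}$, we get $|c_j|=M^{-1/2}+O(N^{-2})$ uniformly in $j$.

Apply Lemma 9 to a multiple of $c$:
$$A(S)\le\frac\pi2\,\frac{\sqrt{\kappa^2+N^{-4}}}{\min_j|c_j|}=a_*\sqrt N+O(N^\varepsilon).$$
For large $a$, the right side is at most $a$ when $N=\lfloor(a/a_*)^2-Ca^{1+2\varepsilon}\rfloor$ and $C$ is large enough. Theorem 1(b) then gives $\mathcal N(a)\ge N$. Since $\varepsilon$ is arbitrary, this and Theorem 3(a) prove Theorem 3(b). ∎

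## 7. Proof of Theorem 3(c)

For a trigonometric polynomial $Q$ on $\mathbb R^2$ with arbitrary real frequencies, let $\|Q\|_p^p$ denote the mean value of $|Q|^p$ over $\mathbb R^2$.

**Proposition 10.** There is an absolute constant $c_0>0$ with the following property. If $N\ge2$, the real numbers $E_1,\dots,E_N$ are distinct, and $|\zeta_j|=1$, then
$$Q(s,t)=N^{-1/2}\sum_j\zeta_je^{i(E_js+E_j^2t)}$$
satisfies $\|Q\|_1\le1-c_0$.

This implies Theorem 3(c). If $\alpha<2/3$, then $d\ge2$, so $G$ contains every vector $(E_js+E_j^2t)_j$. In the integral defining $\|e^{i\psi}\|$, translate $g$ by this vector and average over $(s,t)$. For $N\ge2$ we obtain $\|e^{i\psi}\|\le(1-c_0)\sqrt N$ for all $\psi$. Hence $\Lambda(S)\le(1-c_0)N^{-1/2}$. By Theorem 1, $S\subset P(q)$ then forces $N\le(1-c_0)^2(a(q)/a_*)^2$.

The proof uses Bochner's extension of the M. Riesz theorem [Ru, Theorem 8.7.2]: on a compact connected abelian group with ordered dual, the projection onto the nonnegative frequencies is bounded in $L^p$ for $1<p<\infty$. We apply it to the Bohr compactification of $\mathbb R^2$, with the lexicographic order. Rotations and modulations preserve the norms. The boundary of a half-plane can be shifted off a finite set of frequencies without changing which of them it contains. So there is an absolute $C$ such that:

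**(R)** Deleting the frequencies of a trigonometric polynomial outside an open or closed half-plane multiplies $\|\cdot\|_{4/3}$ by at most $C$.

*Proof of Proposition 10.* Write $Q=\sum_jz_j$, where $z_j=N^{-1/2}\zeta_je^{i(E_js+E_j^2t)}$, and let $\mu=N^{-1}\sum_j\delta_{E_j}$. For $\Omega\subset\mathbb R^2$ put
$$F_\Omega=\sum_{j\ne k,\ (E_j,E_k)\in\Omega}z_j\bar z_k,\qquad F=F_{\mathbb R^2}=|Q|^2-1.$$
The frequencies $(E_j-E_k,E_j^2-E_k^2)$ with $j\ne k$ are nonzero and distinct. Hence
$$\|F_\Omega\|_2^2\le(\mu\times\mu)(\Omega),\qquad\|Q\|_4^4\le2. \tag{15}$$

*Step 1: a lower bound.* Let $I,J\subset\mathbb R$ be disjoint sets of positive $\mu$-measure. Put
$$X=\mu(I)^{-1}\Big|\sum_{E_j\in I}z_j\Big|^2,\qquad Y=\mu(J)^{-1}\Big|\sum_{E_j\in J}z_j\Big|^2.$$
Both have mean $1$. The functions $X-1$ and $Y-1$ are orthogonal, so (15) gives $\|X-Y\|_2\le\sqrt2$. Since $\sqrt{XY}\ge\frac12(X+Y-|X-Y|)$, the mean of $\sqrt{XY}$ is at least $1-1/\sqrt2>1/4$. Also $|F_{J\times I}|=\sqrt{\mu(I)\mu(J)XY}$. Thus, for every $\Omega\supset J\times I$,
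$$\tfrac14\sqrt{\mu(I)\mu(J)}\le\|F_\Omega\|_1+\sqrt{(\mu\times\mu)(\Omega\setminus(J\times I))}. \tag{16}$$

*Step 2: consequences of flatness.* Suppose the proposition fails. Then there are polynomials $Q_n$, with corresponding $N_n,\mu_n,F_n$, such that $\|Q_n\|_1\to1$. Since $\|Q_n\|_2=1$, we have $\||Q_n|-1\|_2\to0$. By Hölder's inequality and (15),
$$\|F_n\|_{4/3}\le\||Q_n|-1\|_2\,\||Q_n|+1\|_4\to0.$$
Call $\Omega$ a *cell* if it is the preimage of an intersection of four half-planes under the map $(x,y)\mapsto(\xi,\tau)=(x-y,x^2-y^2)$. By (R),
$$\|(F_n)_{\Omega_n}\|_1\to0\quad\text{if each $\Omega_n$ is a disjoint union of a bounded number of cells.} \tag{17}$$

An invertible affine change of the energies changes $|Q|$ only by an invertible linear change of $(s,t)$. It therefore preserves $\|Q\|_1$, and we may make such a change separately for each $n$. Below, limits of measures are vague limits.

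*Step 3: the case of one scale.* Suppose that, after affine changes and along a subsequence, $\mu_n$ converges to a measure $\mu_\infty$ with at least two points in its support. Choose bounded open intervals $I',J'$ of positive $\mu_\infty$-measure, with $\sup I'<\inf J'$ and with endpoints of measure zero. Let $I\subset I'$ and $J\subset J'$ be compact intervals of positive measure, also with endpoints of measure zero.

A half-open square in the coordinates $(x-y,x+y)$ is a cell if it lies in $\{x>y\}$. A sufficiently fine grid of such squares gives a finite disjoint union of cells $\Omega$ with $J\times I\subset\Omega\subset J'\times I'$. By (16) and (17),
$$\tfrac1{16}\mu_\infty(I)\mu_\infty(J)\le\mu_\infty(I')\mu_\infty(J')-\mu_\infty(I)\mu_\infty(J).$$
This is false when $I$ and $J$ nearly exhaust $I'$ and $J'$.

*Step 4: the remaining case.* Now every subsequential limit, under any affine changes, is supported in at most one point. In particular $N_n\to\infty$, since otherwise we could place two of the energies at $0$ and $1$.

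Normalize so that $[-1,1]$ is a shortest closed interval of $\mu_n$-measure at least $1/2$. Along a subsequence, $\mu_n\to m\delta_{x_0}$ with $|x_0|\le1$ and $m\ge1/2$. By minimality, $\mu_n([x_0-\frac12,x_0+\frac12])<1/2$. So $m=1/2$.

Let $\eta=1/100$, and let $R_n$ be the least number with $\mu_n([-R_n,R_n])\ge\frac12+\eta$. Then $R_n\to\infty$. Along a further subsequence, the measures dilated by $1/R_n$ converge. The limit has an atom at $0$, so it is supported at $0$. Therefore $\mu_n\{|x|<R_n/2\}$ and $\mu_n\{|x|\le R_n\}$ have the same limit. By the choice of $R_n$, this limit is $\frac12+\eta$.

In the undilated coordinates put $I=[-2,2]$ and $J_n=\{7<|x|<R_n/2\}$. Then
$$\mu_n(I)\to\tfrac12,\qquad\mu_n(J_n)\to\eta,\qquad\mu_n\big([-R_n,R_n]\setminus(I\cup J_n)\big)\to0.$$
Define
$$\Omega_n=\{(x,y):\ 5<|x-y|<R_n,\ \ |x+y|<R_n,\ \ |x|>|y|\}.$$
This is the disjoint union of the two cells given by $5<\pm\xi<R_n$ and $0<\tau<\pm R_n\xi$. For large $n$ we have $J_n\times I\subset\Omega_n\subset[-R_n,R_n]^2$. Moreover, $\Omega_n$ meets neither $I\times I$ nor $I\times J_n$. Hence
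$$(\mu_n\times\mu_n)(\Omega_n\setminus(J_n\times I))\le\eta^2+o(1).$$
By (16) and (17), $\frac14\sqrt{\eta/2}\le\eta$, that is, $\eta\ge1/32$. This contradiction proves the proposition. ∎
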